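\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PCF}{\mathsf{PCF}}
\newcommand{\case}[2]{\mathrm{case}\ #1\ \mathrm{of}\ \{#2\}}

\begin{document}

\title[A short proof of directed completeness]{A short proof that the
sequential functionals of type
$(\iota\rightarrow\iota)^n\rightarrow\iota$ form a \emph{dcpo}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Normann's theorem that the
pointwise least upper bound of a directed set of sequential functionals of
type $(\iota\rightarrow\iota)^n\rightarrow\iota$ is sequential.

The tool is a test that replaces a long series of calls to one argument by
two calls. With it, a procedure for the limit can be written down directly
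from procedures for the approximations.
\end{abstract}
\maketitle

\section{Introduction}

Scott's continuous model \cite{Scott} of the calculus now known as $\PCF$
contains functions that cannot be evaluated sequentially, and for this
reason it fails to be fully abstract. Milner \cite{Milner} obtained a fully
abstract model in which every type is a directed complete partial ordering,
a \emph{dcpo}. A different approach is to admit only those functionals that
are computed by a sequential strategy, effective or not. It goes back to
Sazonov \cite{Sa}, and was developed in terms of games in
\cite{AJM,HO,Nickau}. The resulting objects are the \emph{sequential
functionals}; see \cite{LN} for a textbook account.

The two approaches give different models. Normann \cite{N06} showed that
directed completeness fails for the sequential functionals at type level~3,
and Normann and Sazonov \cite{NS} showed that it fails at level~2 when the
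argument is a binary function. For unary arguments Normann \cite{N18}
obtained a positive result: the sequential functionals of type
$(\iota\rightarrow\iota)^n\rightarrow\iota$ form a \emph{dcpo} for every $n$.
The purpose of this note is to give a simpler proof of that theorem.

The argument in \cite{N18}, the only earlier one known to us, starts from a
normal form theorem and a chain that is coherent under the projections to
the finite models. It then builds paths of critical queries. Each query is
selected by K\"onig's lemma, and progress is measured by projecting the
paths back to the finite models.

We keep two ideas from \cite{N18}: a downward induction on the set $S$ of
arguments known to be strict, and the unnesting of calls to those arguments
(Lemma~\ref{flat}). The rest is replaced by two observations.

The first is that the induction becomes easier if we prove it for
\emph{arbitrary} sequences of well-founded procedures, with limits taken
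along an ultrafilter. We may then apply the induction hypothesis to any
auxiliary sequence, without having to make it increasing.

The second is that, once an argument $f_i$ has given an answer $a$, one more
call to $f_i$ can test whether all its later answers at the outer level of
the computation will be $a$ as well (Lemma~\ref{test}). If so, these calls
can be skipped. If another number turns up, then $f_i$ is not constant,
hence strict, and the induction hypothesis takes over. The test applies
$f_i$ to a counterexample if there is one, and to a default point otherwise.
We have borrowed this device from the search functionals of Berger
\cite{Berger} and Escard\'o \cite{Esc}.

No projections, paths or critical queries will be needed, and we use nothing
about sequential functionals beyond their definition.

\section{Sequential procedures and functionals}

Fix $n\geq 1$. An \emph{input} is a tuple $\vec f=(f_1,\ldots,f_n)$ of
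monotone functions from the flat domain $\N_\bot$ to itself. Inputs, and
functions on inputs, are ordered pointwise. By monotonicity, each $f_i$ is
either \emph{strict}, meaning that $f_i(\bot)=\bot$, or constant with a
value in $\N$. For $S\subseteq\{1,\ldots,n\}$, an input is
\emph{$S$-strict} if $f_i$ is strict for all $i\in S$. An input is
\emph{finite} if each of its strict components differs from $\bot$ at only
finitely many points. There are countably many finite inputs.

We use the same procedures as \cite{N18}, which follows \cite{LN}.

\begin{defi}
A \emph{procedure} is a possibly infinite syntax tree $P$ that is either a
\emph{leaf} $c\in\N_\bot$ or has the form
\[
  \case{x_i(Q)}{a\Rightarrow P_a},
\]
where $1\leq i\leq n$, and the \emph{argument} $Q$ and the \emph{branches}
$P_a$, for $a\in\N$, are procedures. In the second case, $P$ \emph{begins
with the call} $x_i(Q)$.

The values $P(\vec f)\in\N_\bot$ are the least solution of the following
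equations. For a leaf, $c(\vec f)=c$. For $P$ as displayed, the
\emph{answer} to the call is $a=f_i(Q(\vec f))$, and
\[
  P(\vec f)=P_a(\vec f)\ \text{ if } a\in\N,
  \qquad
  P(\vec f)=\bot\ \text{ if } a=\bot .
\]
The \emph{sequential functionals} of type
$(\iota\rightarrow\iota)^n\rightarrow\iota$ are the functions
$\llbracket P\rrbracket:\vec f\mapsto P(\vec f)$.
\end{defi}

Let the \emph{truncation} $P|d$ be $P$ with all subtrees at depth $d$
replaced by $\bot$. The truncations give the successive approximations to
the least solution, so $\llbracket P\rrbracket$ is the pointwise least upper
bound of the increasing sequence $\llbracket P|d\rrbracket$. Each
$\llbracket P|d\rrbracket$ is monotone, and its evaluation consults a given
input at only finitely many points. Restricting the strict components of the
input to these points, we see that every sequential $F$ satisfies, for all
$\vec f$ and all $c\in\N$,
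\begin{equation}\label{cont}
  F(\vec f)=c
  \iff
  F(\vec g)=c\ \text{ for some finite }\vec g\sqsubseteq\vec f .
\end{equation}

A procedure is \emph{well-founded} if its tree has no infinite path, as is
the case for truncations. A call or a leaf is \emph{outer} if it does not
lie inside any argument. The \emph{run} of a well-founded $P$ on $\vec f$
starts at the root and moves from each call to the branch named by the
answer. It visits outer nodes only. It ends either at a leaf, which is then
$P(\vec f)$, or at a call with answer $\bot$, and then $P(\vec f)=\bot$.

\begin{defi}
A procedure is \emph{$S$-flat} if it is well-founded and, in each of its
outer calls $x_i(Q)$ with $i\in S$, the argument $Q$ is a leaf.
\end{defi}

\begin{lem}\label{flat}
Every well-founded procedure $P$ agrees on the $S$-strict inputs with an
$S$-flat procedure $P^\flat$.
\end{lem}

\begin{proof}
We use induction on $P$. Leaves are $S$-flat. Let
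$P=\case{x_i(Q)}{a\Rightarrow P_a}$. If $i\notin S$, replace each $P_a$ by
$P_a^\flat$. If $i\in S$, let $P^\flat$ be $Q^\flat$ with each outer leaf
$c$ replaced by
\[
  \case{x_i(c)}{a\Rightarrow P_a^\flat}.
\]
This procedure is $S$-flat. Let $\vec f$ be $S$-strict. If the run of
$Q^\flat$ ends at a leaf $c$, then $Q(\vec f)=c$, and both $P$ and $P^\flat$
continue according to $f_i(c)$. Otherwise
$P^\flat(\vec f)=Q(\vec f)=\bot$, and $P(\vec f)=\bot$ because $f_i$ is
strict.
\end{proof}

\section{The main Theorem}

\subsection{Theorem and Key Lemma}

\begin{thm}[Normann \cite{N18}]\label{main}
The pointwise least upper bound of a directed set of sequential functionals
of type $(\iota\rightarrow\iota)^n\rightarrow\iota$ is sequential. In
particular, this holds for every increasing sequence.
\end{thm}

The following example shows both the obstacle and the way around it.

\begin{exa}\label{example}
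Let $P^k$ make the calls $x_1(0),\ldots,x_1(k),x_1(\bot)$ in this order,
returning $1$ at the first positive answer, and $0$ if all answers are $0$.
The functionals $\llbracket P^k\rrbracket$ increase, and all have the value
$0$ at the constant function $0$. The trees $P^k$ converge, node by node, to
a procedure that calls $x_1(0),x_1(1),\ldots$ and never terminates on that
function.

A correct procedure for the least upper bound makes the single call
$x_1(W)$, where $W$ searches for the first $m$ with $x_1(m)>0$, and returns
$0$ or $1$ according as the answer is zero or positive. The unbounded search
now lies inside an argument, where a constant function ignores it.
\end{exa}

Fix a non-principal ultrafilter on $\N$. A statement holds for \emph{almost
all} $k$ if the set of $k$ satisfying it belongs to the ultrafilter. For a
sequence $(c^k)_{k\in\N}$ in $\N_\bot$, put $\lim_k c^k=c$ if $c^k=c$ for
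almost all $k$, and $\lim_k c^k=\bot$ if there is no such $c$. If $f$ is a
strict component of a finite input, then
\begin{equation}\label{lim}
  f(\lim\nolimits_j c^j)=f(c^k)\quad\text{for almost all }k.
\end{equation}
This is clear if almost all $c^k$ have a common value. If not, almost all
$c^k$ avoid the finitely many points where $f$ differs from $\bot$, and both
sides are $\bot$.

Boldface letters will denote sequences of procedures, as in
$\mathbf P=(P^k)_{k\in\N}$.

\begin{lem}[Key Lemma]\label{key}
For every $S\subseteq\{1,\ldots,n\}$ and every sequence $\mathbf P$ of
well-founded procedures, there is a procedure $L_S(\mathbf P)$ such that
\begin{equation}\label{goal}
  L_S(\mathbf P)(\vec f)=\lim\nolimits_k P^k(\vec f)
\end{equation}
for all finite $S$-strict inputs $\vec f$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main} from the Key Lemma]
Let $F$ be the pointwise least upper bound of the directed set $D$, and list
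the finite inputs as $\vec g_0,\vec g_1,\ldots$. For each $k$, since $D$ is
directed and $\N_\bot$ is flat, some member of $D$ agrees with $F$ at
$\vec g_0,\ldots,\vec g_k$. So does a sufficiently deep truncation $P^k$ of
a procedure for that member. Then
$\llbracket L_\emptyset(\mathbf P)\rrbracket$ agrees with $F$ on all finite
inputs. Both functions satisfy \eqref{cont}, $F$ because all members of $D$
do. Hence they are equal.
\end{proof}

\subsection{Skipping calls}

Fix $S$. We give each outer call of an $S$-flat procedure a \emph{label}:
\begin{itemize}
\item a call $x_i(c)$ with $i\in S$ has the label $(i,c)$;
\item a call $x_i(Q)$ with $i\notin S$ has the label $i$, whatever $Q$ is.
\end{itemize}
Calls inside arguments have no labels.

\begin{defi}
Let $P$ be $S$-flat, $\ell$ a label and $a\in\N$. We obtain $P[\ell:=a]$
from $P$ by recursively replacing each outer subtree that begins with a call
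labelled $\ell$ by its branch for the answer $a$. The arguments of the
remaining calls are left unchanged.
\end{defi}

The procedure $P[\ell:=a]$ is $S$-flat, all its labels occur in $P$, and
$\ell$ is not among them. If every call labelled $\ell$ in the run of $P$ on
$\vec f$ has the answer $a$, then the run of $P[\ell:=a]$ is the same run
with these calls left out, and so
\begin{equation}\label{skip}
  P(\vec f)=P[\ell:=a](\vec f).
\end{equation}
For $\ell=(i,c)$, it is enough for this that $f_i(c)=a$. For $\ell=i$ we
need a test.

\begin{lem}\label{test}
Let $P$ be $S$-flat and begin with the call $x_i(Q)$, where $i\notin S$, and
let $a\in\N$. There is a well-founded procedure $W_a$ such that, for every
input $\vec f$ with $f_i(Q(\vec f))=a$:
\begin{enumerate}
\item[a)] if $f_i(W_a(\vec f))=\bot$, then $P(\vec f)=\bot$;
\item[b)] if $f_i(W_a(\vec f))=a$, then $P(\vec f)=P[i:=a](\vec f)$.
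\end{enumerate}
\end{lem}

\begin{proof}
We obtain $W_a$ by working down through the outer nodes of $P$. At each call
$x_i(R)$, replace every branch except the one for $a$ by $R$. Replace each
remaining outer leaf of $P$ by $Q$. The inserted copies of $R$ and $Q$ are
not modified, and the result is well-founded.

If $f_i$ is not strict, it is the constant $a$. Then a) is vacuous, and b)
follows from \eqref{skip}. Suppose that $f_i$ is strict. The run of $W_a$
follows that of $P$ until the first of the following events.
\begin{itemize}
\item A call has the answer $\bot$. Then $P(\vec f)=W_a(\vec f)=\bot$, and
  $f_i(W_a(\vec f))=\bot$.
\item A call $x_i(R)$ has an answer $b\in\N\setminus\{a\}$. Then
  $W_a(\vec f)=R(\vec f)$, so $f_i(W_a(\vec f))=b$.
\item The run of $P$ reaches a leaf. Then $W_a(\vec f)=Q(\vec f)$, so
  $f_i(W_a(\vec f))=a$. All calls labelled $i$ in the run of $P$ had the
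  answer $a$, so \eqref{skip} applies.
\end{itemize}
In each case both a) and b) hold.
\end{proof}

\subsection{Proof of the Key Lemma}

We use downward induction on the size of $S$. For each $i\notin S$, the
induction hypothesis provides $L_{S\cup\{i\}}$, which we abbreviate to
$M_i$. (For $S=\{1,\ldots,n\}$ there is no such $i$, and Case~3 below does
not arise.) For every sequence $\mathbf R$ of well-founded procedures and
every finite $S$-strict $\vec f$,
\begin{equation}\label{answer}
  f_i\bigl(M_i(\mathbf R)(\vec f)\bigr)=f_i\bigl(R^k(\vec f)\bigr)
  \quad\text{for almost all }k.
\end{equation}
Indeed, this is trivial if $f_i$ is constant. If $f_i$ is strict, it follows
from the induction hypothesis and \eqref{lim}.

By Lemma~\ref{flat}, it suffices to treat sequences $\mathbf P$ of $S$-flat
procedures. We write $\mathbf P[\ell:=a]$ for the sequence of the
$P^k[\ell:=a]$.

\medskip\noindent\textbf{Construction.}
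Exactly one of the following cases applies to $\mathbf P$.

\smallskip\noindent\emph{Case 1: there is no label with which almost all
$P^k$ begin.} Put $c^k=P^k$ if $P^k$ is a leaf, and $c^k=\bot$ otherwise.
Let $L_S(\mathbf P)$ be the leaf $\lim_k c^k$.

\smallskip\noindent\emph{Case 2: almost all $P^k$ begin with the label
$\ell=(i,c)$.} Let
\[
  L_S(\mathbf P)=\case{x_i(c)}{a\Rightarrow L_S(\mathbf P[\ell:=a])}.
\]

\noindent\emph{Case 3: almost all $P^k$ begin with the label $i$.} For these
$k$, let $x_i(Q^k)$ be the first call of $P^k$, and let $W_a^k$ be given by
Lemma~\ref{test}. For the other $k$, put $Q^k=W_a^k=\bot$. Let
\[
  L_S(\mathbf P)=\case{x_i(M_i(\mathbf Q))}
     {a\Rightarrow\case{x_i(M_i(\mathbf W_a))}{b\Rightarrow T_{a,b}}},
\]
where
\[
  T_{a,a}=L_S(\mathbf P[i:=a])
  \qquad\text{and}\qquad
  T_{a,b}=M_i(\mathbf P)\ \text{ for } b\neq a .
\]

Every recursive occurrence of $L_S$ lies below a call, so unfolding these
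clauses defines a procedure, not necessarily well-founded.

\medskip\noindent\textbf{Verification.}
Fix a finite $S$-strict input $\vec f$. The \emph{live} labels are all
labels $i\notin S$, together with those labels $(i,c)$ for which
$f_i(c)\neq\bot$. There are finitely many of them. We prove \eqref{goal} by
an inner induction on the number of live labels that occur in almost all
$P^k$. If almost all $P^k$ begin with a live label $\ell$, then this number
is smaller for $\mathbf P[\ell:=a]$ than for $\mathbf P$.

\smallskip\noindent\emph{Case 1.} For each live label, almost all $P^k$ do
not begin with it. As there are finitely many live labels, almost every
$P^k$ is a leaf or begins with a call whose answer is $\bot$. Thus
$P^k(\vec f)=c^k$ for almost all $k$, and \eqref{goal} holds.

\smallskip\noindent\emph{Case 2.} Let $a=f_i(c)$. If $a=\bot$, both sides of
\eqref{goal} are $\bot$. Otherwise $\ell$ is live, and the inner induction
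hypothesis and \eqref{skip} give
\begin{equation}\label{step}
  L_S(\mathbf P)(\vec f)=L_S(\mathbf P[\ell:=a])(\vec f)
  =\lim\nolimits_k P^k[\ell:=a](\vec f)=\lim\nolimits_k P^k(\vec f).
\end{equation}

\noindent\emph{Case 3.} Let $a$ be the answer to the first call of
$L_S(\mathbf P)$. By \eqref{answer}, $f_i(Q^k(\vec f))=a$ for almost all
$k$. If $a=\bot$, both sides of \eqref{goal} are $\bot$. Otherwise, let $b$
be the answer to the second call. By \eqref{answer} again,
$f_i(W_a^k(\vec f))=b$ for almost all $k$.
\begin{itemize}
\item If $b=\bot$, both sides of \eqref{goal} are $\bot$, by
  Lemma~\ref{test}\,a).
\item If $b=a$, then \eqref{step} holds with $\ell=i$, by the inner
  induction hypothesis and Lemma~\ref{test}\,b).
\item If $b\in\N\setminus\{a\}$, then $f_i$ takes two different values, so
  it is strict. Hence $\vec f$ is $(S\cup\{i\})$-strict, and
  $L_S(\mathbf P)(\vec f)=M_i(\mathbf P)(\vec f)=\lim_k P^k(\vec f)$ by the
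  outer induction hypothesis.
\end{itemize}
This proves the Key Lemma, and with it Theorem~\ref{main}. \qed

\section{Conclusions and discussion}

Directedness was used only to match $F$ on finite sets of inputs. We have
therefore also proved a local criterion: a function satisfying \eqref{cont}
is sequential if and only if, on each finite set of finite inputs, it agrees
with some sequential functional.

The uniform bound on left nesting found in \cite{N18} can be read off the
construction as well. Every argument introduced in Cases~2 and~3 is a leaf
or has the form $M_i(\mathbf R)$. By downward induction, no call in
$L_S(\mathbf P)$ lies inside more than $n-|S|$ nested arguments. Taking
$D=\{F\}$ in the proof of Theorem~\ref{main}, we see that every sequential
$F$ has a procedure in which no call lies inside more than $n$ nested
arguments.

The restriction to unary arguments enters through the fact that such a
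function is either constant or strict. A binary function may take two values
and still ignore one of its arguments, and by \cite{NS} the theorem is false
for binary arguments.

Finally, some non-effective step is unavoidable: \cite{N18} exhibits an
effective chain whose least upper bound has no computable procedure. It is
remarked there that arithmetical comprehension is enough for the theorem. We
have chosen an ultrafilter for the sake of brevity, and have not tried to
minimise the logical strength of the proof.

\end{document}
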